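\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\ini}{in}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}

\title{Sums of symbols do not descend along extensions of degree prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $n\ge 3$. We show that the number of symbols needed to
write an element of the Milnor group $K_n(F)/p$ can decrease under a field
extension of degree prime to $p$, even if $F$ contains $\mathbb C$. The decrease
is unbounded as $n$ grows. Likewise, the Pfister number of a quadratic form can
decrease under a cubic extension. The examples are norms of symbols, whose
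length we compute exactly.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{length} $\len(\xi)$ of an element $\xi$ of the Milnor group $K_n(F)/p$
is the least number of symbols $\{a_1,\dots,a_n\}$ with sum $\xi$. Our main result
gives a negative answer to the question whether extensions of degree prime to $p$
preserve the length.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field, $p$ be a prime, and $n\ge 3$. Put $d=2$
if $p$ is odd and $d=3$ if $p=2$, and let $r\ge d$. Then there are a finitely
generated field $F$ over $k$, a cyclic extension $L/F$ of degree $d$, and an
element $\xi\in K_n(F)/p$ such that
$$
\len(\xi_L)=r<\len(\xi).
$$
If $\chr k$ is $0$ or $p$, then moreover $\len(\xi)=r+(n-2)(d-1)$.
\end{thm}

\begin{cor*}
For every $n\ge 3$ there are a field $F\supset\mathbb C$, a cyclic cubic extension
$L/F$ and a quadratic form $q\in I^nF$ with the following property. The form $q_L$
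is a sum of three $n$-fold Pfister forms, while any expression of $q$ in $W(F)$ as
a sum of scalar multiples of $n$-fold Pfister forms has at least $2n-1$ terms.
\end{cor*}

If $\chr k\ne p$, the norm residue theorem turns Theorem~\ref{thm:main} into the
same statement for $\mathrm H^n(F,\mathbb Z/p)$.

By a theorem of Rost \cite{Ro}, the property of being a single Pfister form, or a
single symbol modulo $2$, does descend along extensions of odd degree. The closest
earlier examples known to us are due to Hoffmann and Tignol \cite{HT} and to
Izhboldin and Karpenko \cite{IK}. They found $14$-dimensional forms in $I^3$ that
become sums of two scaled Pfister forms only after a quadratic extension, so there
the degree is divisible by $p$. For $n\ge3$, Theorem~\ref{thm:main} and Rost's
theorem leave undecided only the cases $r=1$ with $p$ odd and $r=p=2$. We prove
nothing about these two cases, nor about descent for $n=2$, which includes
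Albert's cyclicity problem.

\section{Length of some norms}

Fix an algebraically closed field $k$, a prime $p$, and integers $n\ge2$ and
$r\ge d\ge 2$. In this section $d$ is arbitrary. Consider the rational function
field
$$
L=k(x_{ij}\mid 1\le i\le n,\ 1\le j\le r).
$$
Let $\sigma$ be the $k$-automorphism of $L$ that acts on the index $j$ by the cycle
$(1\,2\,\dots\,d)$, and let $F=L^\sigma$. Put $s_j=\{x_{1j},\dots,x_{nj}\}$ and
\begin{equation}\label{eq:xi}\tag{*}
\xi=N_{L/F}(s_1)+s_{d+1}+\dots+s_r\in K_n(F)/p.
\end{equation}
The extension $L/F$ is cyclic of degree $d$, and $\xi_L=s_1+\dots+s_r$.

Rosset and Tate \cite{RT} proved that the norm of a symbol of $K_2$ along an
extension of degree $d$ is a sum of at most $d$ symbols. In higher degrees we have
the following bounds. The upper one is an application of the reciprocity law of
Bass and Tate \cite{BT}; the main point is the lower one.

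\begin{thm}\label{thm:norm}
\leavevmode
\begin{enumerate}
\item[(a)] Let $E'/E$ be a field extension of prime degree $d$. Suppose that
$d\le3$, or that $E$ has no proper extension of degree less than $d$. Then the norm
of a symbol of $K_n(E')$ is a sum of at most $(n-1)(d-1)+1$ symbols.
\item[(b)] Suppose that $\chr k$ is $0$ or $p$. Then any expression of $\xi_L$ in
$K_n(L)/p$ as a sum of symbols with entries in $F$ has at least $r+(n-2)(d-1)$
terms. If $d=p$, this remains true after replacing $F$ by a finite extension $F_1$
of degree prime to $p$, and $L$ by $LF_1$.
\end{enumerate}
\end{thm}

For $r=d$ the two numbers coincide. Hence the bound in (a) is attained for $d=2,3$
and, by passing to the limit over $F_1$, for $d=p$ over a $p$-special field.

We begin with some linear algebra. An alternating form is \emph{decomposable} if it
is an exterior product of linear forms; the zero form is allowed. The \emph{rank}
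$\rk\omega$ of an alternating form $\omega$ is the least number of decomposable
forms with sum $\omega$. Pull-backs and contractions of decomposable forms are
decomposable.

The next two lemmas use the substitution method of algebraic complexity theory.
For $n=3$ the first one is an alternating version of the lower bound $2d-1$ for
the complexity of multiplication in a field extension of degree $d$, see \cite{FZ}.

\begin{lem}\label{lem:trace}
Let $\lambda/\kappa$ be a separable field extension of degree $d$. Let $W$ be a
$\lambda$-vector space of dimension $n\ge1$, and $\Delta$ be a nonzero alternating
$n$-form on $W$ over $\lambda$. Then the form $\Tr_{\lambda/\kappa}\circ\Delta$ has
rank at least $(n-1)(d-1)+1$ over $\kappa$.
\end{lem}
\begin{proof}
For $n=1$ the assertion is that the trace is nonzero. Let $n\ge2$, and let $m$ be
the larger of $d-1$ and the rank in question. Write
$$
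\Tr\circ\Delta=\omega_1+\dots+\omega_m,
$$
where each $\omega_i$ is a product of $n$ linear forms over $\kappa$. We have
$\dim_\kappa W=dn$, so the $(d-1)n$ factors of $\omega_1,\dots,\omega_{d-1}$ have a
common zero $v\ne0$.

Choose a $\lambda$-subspace $W'$ with $W=\lambda v\oplus W'$. Then
$\Delta'=\Delta(v,-,\dots,-)$ is a nonzero alternating $(n-1)$-form on $W'$.
Contract the displayed equality with $v$ and restrict it to $W'$. This writes
$\Tr\circ\Delta'$ as a sum of $m-(d-1)$ decomposable forms. By induction,
$m-(d-1)\ge(n-2)(d-1)+1$. In particular $m>d-1$, so $m$ is the rank.
\end{proof}

\begin{lem}\label{lem:add}
Let $n\ge2$, and let $\omega$ and $\varepsilon\ne0$ be alternating $n$-forms on
finite-dimensional spaces $W$ and $U$. Then the form $\omega\oplus\varepsilon$ on
$W\oplus U$ has rank at least $\rk\omega+1$.
\end{lem}
\begin{proof}
Take a shortest decomposition of $\omega\oplus\varepsilon$. Since
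$\varepsilon\ne0$, some linear factor $\varphi$ of some summand is nonzero on $U$.
Choose $u\in U$ with $\varphi(u)=1$, and pull the decomposition back along
$$
W\to W\oplus U,\qquad w\mapsto w-\varphi(w)u.
$$
The summand containing $\varphi$ becomes zero. The component $W\to U$ of this map
has rank less than $n$, so $\omega\oplus\varepsilon$ becomes $\omega$.
\end{proof}

We pass from symbols to alternating forms by a version of the differential symbol
of Bloch and Kato \cite{BK}.

\begin{lem}\label{lem:dlog}
Let $v$ be a valuation of a field $E\supset k$ such that $v(E^\times)=v(k^\times)$.
Let $\bar k\subset\lambda$ be the residue fields of $k$ and $E$, and suppose that
they have characteristic $p$. For $a=cu$, where $c\in k^\times$ and $v(u)=0$, put
$\delta(a)=d\bar u/\bar u\in\Omega^1_{\lambda/\bar k}$. Then the formula
$$
\{a_1,\dots,a_n\}\mapsto\delta(a_1)\wedge\dots\wedge\delta(a_n)
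$$
defines a homomorphism $\delta_n\colon K_n(E)/p\to\Omega^n_{\lambda/\bar k}$.
\end{lem}
\begin{proof}
The residue $\bar u$ is determined by $a$ up to a factor from $\bar k^\times$, so
$\delta$ is a well-defined homomorphism. Its target is killed by $p$. We check that
$\delta(a)\wedge\delta(1-a)=0$. If $v(a)>0$ or $v(1-a)>0$, one of the two factors
is zero. If $v(a)<0$, they are equal. In the remaining case $a$ and $1-a$ are
units, and both factors are multiples of $d\bar a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
(a) Let $\{y_1,\dots,y_n\}$ be a symbol of $K_n(E')$. If all $y_i$ lie in $E$, its
norm is $\{y_1^d,y_2,\dots,y_n\}$. Otherwise we may suppose that $E'=E(y_1)$,
because the negative of a symbol is a symbol. Let $P$ be the closed point $t=y_1$
of $\mathbb P^1_E$.

We first choose functions $f_i\in E(t)$ with $f_i(P)=y_i$ whose zeros and poles
all lie in a set $S$ of rational points, where
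$$
2\le|S|\le(n-1)(d-1)+2.
$$
Take $f_1=t$, which accounts for $0$ and $\infty$. If $E$ has no proper extension
of degree less than $d$ (this is automatic for $d=2$), take for the other $f_i$
polynomials of degree at most $d-1$; they split over $E$. If $d=3$, the planes
$E+Ey_1$ and $y_i(E+Ey_1)$ in $E'$ have a nonzero intersection. So we can take for
$f_i$ a quotient of two polynomials of degree at most $1$, which adds at most two
points to $S$.

Let $g\in E(t)$ be the function with divisor $P-d\cdot\infty$ and with $g(0)=1$,
and put $\eta=\{g,f_1,\dots,f_n\}$. The residue of $\eta$ at $P$ is
$\{y_1,\dots,y_n\}$. The residues outside $S\cup\{P\}$ vanish, and so does the
residue at $0$, since $g(0)=1$. The reciprocity law
$\sum_xN_{E(x)/E}\,\partial_x\eta=0$ (see \cite{BT} or \cite[Chapter~7]{GS}) gives
$$
N_{E'/E}\{y_1,\dots,y_n\}=-\sum_{x\in S,\ x\ne0}\partial_x\eta.
$$
Each term on the right is a single symbol. Indeed, we have
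$\{f,h\}=\{f,(-f)^mh\}$ for all $m\in\mathbb Z$. So the Euclidean algorithm,
applied to the orders of the entries at $x$, rewrites $\eta$ as a symbol with at
most one entry that is not a unit at $x$. The residue of such a symbol is a symbol.
This proves (a).

\smallskip
(b) Choose a valuation of $k$ whose residue field $\bar k$ has characteristic $p$;
if $\chr k=p$, take the trivial one. Let $v$ be its Gauss extension to $L$, so that
the value of a polynomial in the $x_{ij}$ is the least value of its coefficients.
The residue field is $\lambda=\bar k(x_{ij})$. We use only three properties of $v$:
\begin{enumerate}
\item[(i)] $v$ is $\sigma$-invariant and $v(L^\times)=v(k^\times)$;
\item[(ii)] $\sigma$ acts on $\lambda$ with order $d$;
\item[(iii)] the forms $\delta(x_{ij})$ are a basis of $\Omega^1_{\lambda/\bar k}$.
\end{enumerate}

Put $\kappa=\lambda^\sigma$. Let $D$ be the $\lambda$-dual of
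$\Omega^1_{\lambda/\bar k}$, with the dual basis $\theta_{ij}$. The automorphism
$\sigma$ acts on $D$ semilinearly and permutes this basis. Its fixed vectors are
$$
\sum_{i=1}^n\Bigl(\sum_{j\le d}\sigma^{j-1}(a_i)\theta_{ij}
+\sum_{j>d}b_{ij}\theta_{ij}\Bigr),\qquad a_i\in\lambda,\quad b_{ij}\in\kappa.
$$
Thus $D^\sigma=\lambda^n\oplus(\kappa^n)^{r-d}$. In these coordinates the
restriction of $\delta_n(\xi_L)=\sum_j\delta_n(s_j)$ to $D^\sigma$ is
$$
\omega=(\Tr_{\lambda/\kappa}\circ\det)\oplus\det\oplus\dots\oplus\det,
$$
with $r-d$ summands after the first. By Lemmas~\ref{lem:trace} and~\ref{lem:add},
$$
\rk\omega\ge(n-1)(d-1)+1+(r-d)=r+(n-2)(d-1).
$$
On the other hand, for $a\in F^\times$ the form $\delta(a)$ is $\sigma$-invariant,
so it restricts to a linear form $D^\sigma\to\kappa$. Hence an expression of $\xi_L$
as a sum of $m$ symbols with entries in $F$ gives $\rk\omega\le m$. This proves the
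first assertion of (b).

Now let $d=p$ and let $[F_1:F]$ be prime to $p$. By (ii), the residue field of $F$
is $\kappa$, and $v$ is the only extension of $v|_F$ to $L$. The degree $[F_1:F]$
is the sum of the local degrees over the henselization of $F$, and each residue
degree divides the corresponding local degree. So $v|_F$ has an extension $v_1$ to
$F_1$ whose residue field $\kappa_1$ has degree prime to $p$ over $\kappa$.

The residue field of any extension of $v_1$ to $LF_1$ contains $\lambda\kappa_1$,
which has degree $p$ over $\kappa_1$. Therefore this extension is unique, hence
$\sigma$-invariant, and its residue field is $\lambda\kappa_1$. The value group does
not grow, because $v(k^\times)$ is divisible. Finally, $\lambda\kappa_1/\lambda$ has
degree prime to $p$ and so is separable. Thus (i)--(iii) hold for $LF_1$, and the
same argument applies.
\end{proof}

\section{Proof of the Main Theorem}

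We keep the notation \eqref{eq:xi} and assume from now on that $n\ge3$. The
characteristic of $k$ is arbitrary, so there may be no valuation with residue
characteristic $p$. We use monomial valuations instead. The maps to an exterior
algebra that such valuations define were applied to essential dimension by Ofek and
Reichstein \cite{OR}. Here we follow these maps as the valuation varies.

Let $M=\mathbb Z^{nr}$ be the lattice of exponents of monomials in the $x_{ij}$.
Write $V=M/pM=V_1\oplus\dots\oplus V_r$, where $V_j$ is spanned by the exponents of
$x_{1j},\dots,x_{nj}$. Let $e_j\in\Lambda^nV_j$ be the product of these exponents,
and put $e=e_1+\dots+e_r$.

\begin{lem}\label{lem:unique}
Let $e=\omega_1+\dots+\omega_m$ with decomposable $\omega_i\in\Lambda^nV$. Then
$m\ge r$. If $m=r$, the $\omega_i$ are the $e_j$ in some order.
\end{lem}
\begin{proof}
The \emph{support} of a multivector is the common kernel of the linear forms whose
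contraction with it is zero. The support of a nonzero decomposable multivector is
spanned by its factors. If several such multivectors of the same degree $\ge2$ have
independent supports, the support of their sum is the direct sum of the supports.

In particular, $e$ has support $V$. Hence the supports $W_i$ of the $\omega_i$ span
$V$, and $m\ge r$. Let $m=r$, so that $V=W_1\oplus\dots\oplus W_r$. The two
decompositions of $V$ induce decompositions
$V^*=\bigoplus V_j^*=\bigoplus W_i^*$.

Let $C$ be the set of $\varphi\in V^*$ whose contraction with $e$ is decomposable.
If $\varphi$ has $c$ nonzero components in $\bigoplus V_j^*$, this contraction has
support of dimension $c(n-1)$, because $n-1\ge2$. So $C=\bigcup V_j^*$, and in the
same way $C=\bigcup W_i^*$. The maximal linear subspaces of $C$ are therefore the
$V_j^*$, and also the $W_i^*$. It follows that the two decompositions of $V$ agree
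up to order, and then so do the summands of $e$.
\end{proof}

Call a weight $w\in\Hom(M,\mathbb R)$ \emph{generic} if it is injective. For such a
weight and a nonzero polynomial $f$, let $\ini_w(f)\in M$ be the exponent occurring
in $f$ on which $w$ is smallest. This extends to a valuation
$\ini_w\colon L^\times\to M$. For $a\ne0,1$, either one of $\ini_w(a)$ and
$\ini_w(1-a)$ is zero or they are equal. So we obtain a homomorphism
$$
\rho_w\colon K_n(L)/p\to\Lambda^nV,\qquad
\{a_1,\dots,a_n\}\mapsto\ini_w(a_1)\wedge\dots\wedge\ini_w(a_n).
$$
It takes symbols to decomposable multivectors, and $\rho_w(\xi_L)=e$ for every
generic $w$.

\begin{lem}\label{lem:wall}
Let $\xi_L=\eta_1+\dots+\eta_r$, where the $\eta_i$ are symbols. Then, after
renumbering, $\rho_w(\eta_i)=e_i$ for all $i$ and all generic $w$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:unique}, for each generic $w$ the $\rho_w(\eta_i)$ are the $e_j$
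in some order. We have to show that this order does not depend on $w$.

Write the entries of the $\eta_i$ as quotients of polynomials. Consider the
hyperplanes $w(\mu-\mu')=0$, where $\mu\ne\mu'$ are exponents occurring in these
polynomials. They cut $\Hom(M,\mathbb R)$ into finitely many open chambers. Every
chamber contains generic weights, and $\rho_w(\eta_i)$ depends only on the chamber
of $w$. Any two chambers are joined by a chain in which consecutive chambers share
a wall. So it is enough to compare generic weights $w$ and $w'$ from two such
neighbouring chambers.

Let their common wall be orthogonal to a primitive vector $\nu\in M$, and let $w_0$
be a point of the wall lying on no other hyperplane. If $f$ is one of our
polynomials, both $\ini_w(f)$ and $\ini_{w'}(f)$ minimize $w_0$ on the exponents of
$f$. Hence their difference lies in $\mathbb Z\nu$. Therefore
$$
\bar\nu\wedge\rho_w(\eta_i)=\bar\nu\wedge\rho_{w'}(\eta_i),
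$$
where $\bar\nu\in V$ is the class of $\nu$. It is nonzero because $\nu$ is primitive.

It remains to exclude an equality $\bar\nu\wedge e_j=\bar\nu\wedge e_{j'}$ with
$j\ne j'$. If both sides were zero, we would have $\bar\nu\in V_j\cap V_{j'}=0$. If
they were nonzero, their support would have dimension $n+1$ and would contain
$V_j\oplus V_{j'}$. Both are impossible.
\end{proof}

\begin{lem}\label{lem:main}
We have $\len(\xi_L)=r<\len(\xi)$.
\end{lem}
\begin{proof}
Since $\xi_L=s_1+\dots+s_r$ and $\rho_w(\xi_L)=e$, Lemma~\ref{lem:unique} gives
$\len(\xi_L)=r$. Hence $\len(\xi)\ge r$. Suppose that equality holds. Then
$\xi_L=\eta_1+\dots+\eta_r$ with symbols $\eta_i$ fixed by $\sigma$. Number them as
in Lemma~\ref{lem:wall}. The automorphism $\sigma$ acts on $M$, and
$\ini_{w\circ\sigma^{-1}}(\sigma a)=\sigma\ini_w(a)$ for all $a\in L^\times$. So
$$
e_1=\rho_{w\circ\sigma^{-1}}(\eta_1)=\rho_{w\circ\sigma^{-1}}(\sigma\eta_1)
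=\sigma\rho_w(\eta_1)=\sigma e_1=e_2,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L/F$ and $\xi$ as in \eqref{eq:xi}. The first assertion is
Lemma~\ref{lem:main}. Since $d\le3$, Theorem~\ref{thm:norm}(a) gives
$$
\len(\xi)\le(n-1)(d-1)+1+(r-d)=r+(n-2)(d-1).
$$
If $\chr k$ is $0$ or $p$, the opposite inequality follows from
Theorem~\ref{thm:norm}(b).
\end{proof}

In these characteristics the smallest examples, those with $r=d$, are as follows.

\medskip
\begin{center}
\begin{tabular}{c|c|c|c}
$p$ & $[L:F]$ & $\len(\xi_L)$ & $\len(\xi)$\\\hline
odd & $2$ & $2$ & $n$\\
$2$ & $3$ & $3$ & $2n-1$
\end{tabular}
\end{center}
\medskip

\begin{proof}[Proof of the Corollary]
Take $k=\mathbb C$, $p=2$ and $r=d=3$. Let
$\pi_j=\langle\!\langle x_{1j},\dots,x_{nj}\rangle\!\rangle$, and let $q$ be the
Scharlau transfer of $\pi_1$ along $\Tr_{L/F}$. Transfers map $I^nL$ into $I^nF$
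by \cite{Ar}, so $q\in I^nF$. Since $L/F$ is Galois,
$q_L\cong\pi_1\perp\pi_2\perp\pi_3$.

Suppose that $q$ is a sum of $m$ scalar multiples of $n$-fold Pfister forms in
$W(F)$. Extend scalars to $L$ and reduce modulo $I^{n+1}L$, which removes the scalar
factors. By \cite{OVV}, sending a symbol to its Pfister form gives an isomorphism
$K_n(L)/2\cong I^nL/I^{n+1}L$. Hence $\xi_L$ is a sum of $m$ symbols with entries
in $F$, and $m\ge2n-1$ by Theorem~\ref{thm:norm}(b).
\end{proof}

\end{document}
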